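\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\T}{T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Classification of quantisation ideals for the unipotent groups $N(n)$ and invariant Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mutations $x_{ik}\mapsto x_{ik}+x_{ij}x_{jk}$ relate the charts of the unipotent group $N(n)$ and solve the tetrahedron equation over a free algebra. For $n=4$, Chirkov, Mikhailov and Talalaev found four generic families and one further example of triangular quadratic quantisation ideals, and left the full classification open. We solve this problem for every $n\geqslant4$ and for relations of any degree. In place of triangularity we assume only a filtered PBW basis and that no generator is a zero divisor. For $n=4$ the triangular quadratic ideals form a variety with exactly $25$ irreducible components, which we list. We also determine which mutation invariant polynomial Poisson brackets are classical limits of such ideals. All invariant brackets of degree at most two are.
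\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Quantisation ideals.}
In Mikhailov's approach \cite{M}, a dynamical system on a free associative algebra is quantised by passing to a quotient. The ideal has to be preserved by the dynamics, and the quotient has to possess a Poincar\'e--Birkhoff--Witt (PBW) basis of ordered monomials. The Volterra hierarchy \cite{CMW} and the Zhukovsky--Volterra top \cite{MS} are among the systems treated in this way.

Chirkov, Mikhailov and Talalaev \cite{CMT} applied the method to the map
\begin{equation}\label{map}
(x,y,z)\mapsto(x,\,y+xz,\,z).
\end{equation}
This is Case $\alpha$ in Sergeev's list \cite{Serg} of solutions of the Zamolodchikov tetrahedron equation \cite{Zam}, and it remains a solution over any associative ring \cite{Ig}. It describes changes of chart on the group $N(n)$ of upper unitriangular matrices.

For $n=3$ the paper \cite{CMT} classifies the quadratic quantisation ideals. For $n=4$ it considers homogeneous quadratic ideals of triangular form, and reduces their classification to $78$ linear equations in $21$ unknowns, with coefficients depending on three toric parameters. Four families $I_1,\dots,I_4$ of generic solutions and one non-generic example $I_*$ are given there. The description of the whole solution variety is left open, and the groups with $n>4$ are not considered.

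Our main result, Theorem~\ref{main}, classifies the quantisation ideals for all $n\geqslant4$. It applies to the class of \emph{admissible} ideals (Definition~\ref{adm}). This class contains all triangular PBW ideals, of any degree, and all homogeneous PBW ideals whose quotient is a domain. The answer has the following shape.
\begin{itemize}
\item The generators other than the corner entry $x_{1n}$ commute up to scalars, which form a bicharacter $\chi$ of the root lattice.
\item The relations involving $x_{1n}$ are given by one formula. Apart from a shift of $x_{1n}$, the terms allowed in it are read off from the radical of $\chi$.
\end{itemize}

We then describe the irreducible components of the variety of homogeneous quadratic ideals (Proposition~\ref{layers}). For $n=4$ there are $25$ of them (Theorem~\ref{n4}). The ideals $I_1,\dots,I_4,I_*$ account for five. Two of the other twenty are generic in the sense of \cite{CMT}, and eleven contain no commutative algebra.

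Finally, we prove that an invariant polynomial Poisson bracket is a classical limit of admissible quantisation ideals if and only if it is log-canonical on the entries $x_{i,i+1}$ (Theorem~\ref{poisson}). We also quantise the commuting integrals of the three rank four systems in \cite{CMT}.

The proof of Theorem~\ref{main} replaces the mutations by locally nilpotent derivations and uses a dimension count to show that the quantum algebra is an Ore extension. Its last step concerns skew derivations of a quantum affine space. Such skew derivations were determined by Jordan \cite{J}, extending the work of Alev and Chamarie \cite{AC} on ordinary derivations. The dichotomy in Step~2 of Lemma~\ref{delta} is Jordan's, and we include its short proof. Our proofs do not rely on the calculations of \cite{CMT}.

\section{Charts of the unipotent group and symmetries}

\subsection{Parametrisations of the unipotent group}

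Let $\cA=\C\langle x_{ij}\mid 1\leqslant i<j\leqslant n\rangle$, and let $u_{ij}(x)=1+xE_{ij}$. A chart of $N(n,\cA)$ is a factorisation into such elementary matrices. For $i<j<k$ we have
\[
u_{ij}(x)\,u_{ik}(y)\,u_{jk}(z)=u_{jk}(z)\,u_{ik}(y+xz)\,u_{ij}(x).
\]
The corresponding \emph{mutation} is the automorphism $\T_{ijk}$ of $\cA$ that sends $x_{ik}$ to $x_{ik}+x_{ij}x_{jk}$ and fixes the other generators. For $n=4$ the four mutations are the four maps in the tetrahedron equation. A two-sided ideal is \emph{stable} if all mutations map it into itself.

We label the generators by roots. Let $Q=\Z^{n-1}$, with basis $\alpha_1,\dots,\alpha_{n-1}$ of \emph{simple roots}, and let $Q_+=\Z_{\geqslant0}^{n-1}$. The \emph{roots} are the vectors $\alpha_{ij}=\alpha_i+\dots+\alpha_{j-1}$. For distinct roots, $\alpha<\gamma$ means $\gamma-\alpha\in Q_+$. We write $x_{\alpha_{ij}}=x_{ij}$ and give this generator degree $\alpha_{ij}$. The mutations preserve this $Q$-grading. Put
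\[
t_i=x_{i,i+1},\qquad t^\mu=t_1^{\mu_1}\cdots t_{n-1}^{\mu_{n-1}},\qquad
\theta=\alpha_{1n},\quad \theta'=\alpha_{1,n-1},\quad \theta''=\alpha_{2n},\qquad z=x_\theta .
\]
From now on $n\geqslant4$. Then $\theta'$ and $\theta''$ are not simple, and every root other than $\theta,\theta',\theta''$ lies strictly below one of them.

\subsection{Infinitesimal mutations}

Let $\gamma=\alpha_{ik}$ be a non-simple root. A \emph{path} of degree $\gamma$ is a word
\[
p=x_{i_0i_1}x_{i_1i_2}\cdots x_{i_{r-1}i_r},\qquad i=i_0<i_1<\dots<i_r=k,\qquad r\geqslant2 .
\]
Let $D_p$ be the derivation of $\cA$ that sends $x_\gamma$ to $p$ and kills the other generators. The word $t^\gamma$ is a path, and we set $\partial_\gamma=D_{t^\gamma}$. For each root $\alpha<\gamma$ there is a path $g\,x_\alpha h$ of degree $\gamma$, where $g$ and $h$ are possibly empty words in the $t_i$.

\begin{lemma}\label{inf}
An ideal $I$ is stable if and only if $D_p(I)\subset I$ for every path $p$.
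\end{lemma}

\begin{proof}
The derivation $D=D_{x_{ij}x_{jk}}$ is locally nilpotent and $\T_{ijk}^s=\exp(sD)$. This gives the ``if'' part. Let $I$ be stable and $f\in I$. The polynomial $s\mapsto\exp(sD)f$ takes values in $I$ at all positive integers, so its coefficient $Df$ lies in $I$. If $r\geqslant3$, let $p'$ be obtained from $p$ by replacing $x_{i_0i_1}x_{i_1i_2}$ with $x_{i_0i_2}$. Evaluation on generators gives $D_p=[D_{x_{i_0i_1}x_{i_1i_2}},D_{p'}]$, and induction on $r$ completes the proof.
\end{proof}

\section{Quantisations of the unipotent groups}

\subsection{The case $N(n,\cA)$, classification of stable PBW ideals}

Let $A=\cA/I$. Given a total order on the generators, a monomial is \emph{standard} if its letters are in non-decreasing order. Given positive integer weights of the generators, let $F_d\subset A$ be the span of all words of weight at most $d$.

\begin{defn}\label{adm}
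The ideal $I$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] for some order and some weights, the standard monomials of weight at most $d$ form a basis of $F_d$, for every $d$;
\item[(A2)] no generator is a left or right zero divisor in $A$.
\end{itemize}
\end{defn}

Every homogeneous PBW ideal satisfies (A1), with all weights equal to $1$.

Every triangular PBW ideal is admissible. Indeed, number the generators $s_1,s_2,\dots$ and suppose that the relations are
\[
s_js_i=\omega_{ij}s_is_j+d_{ij},\qquad i<j,\qquad \omega_{ij}\ne0,
\]
where $d_{ij}$ is a combination of standard monomials preceding $s_is_j$ in the right lexicographic order. Give $s_k$ the weight $M^k$, where $M>1$ exceeds all exponents in the $d_{ij}$. Each $d_{ij}$ then has smaller weight than $s_is_j$. Hence (A1) holds and the associated graded algebra is a quantum affine space. It follows that $A$ is a domain. The ideals studied in \cite[Section 3.2]{CMT} are those in which every $d_{ij}$ is homogeneous quadratic.

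To state the theorem, let $H\cong(\C^*)^{(n-1)(n-2)/2}$ be the group of alternating bicharacters $\chi:Q\times Q\to\C^*$. The \emph{radical} of $\chi$ is
\[
\Lambda_\chi=\{v\in Q\mid \chi(v,\beta)=1\ \text{for all }\beta\in Q\}.
\]
Let $R=R_\chi$ be the quantum affine space with generators $x_\alpha$, $\alpha\neq\theta$, and relations
\begin{equation}\label{R1}
x_\alpha x_\beta=\chi(\alpha,\beta)\,x_\beta x_\alpha,\qquad \alpha,\beta\neq\theta .
\end{equation}
It is $Q$-graded, and $rr'=\chi(\beta,\gamma)r'r$ for $r\in R_\beta$, $r'\in R_\gamma$. Let $B\subset R$ be the subalgebra generated by the $t_i$. For $\mu\in Q$ put
\[
B_{[\mu]}=\operatorname{span}\{t^\nu\mid \nu\in Q_+,\ \nu-\mu\in\Lambda_\chi\}.
\]
An element $f\in B$ lies in $B_{[\mu]}$ exactly when $ft_k=\chi(\mu,\alpha_k)t_kf$ for all $k$. In that case $fr=\chi(\mu,\beta)rf$ for all $r\in R_\beta$.

\begin{thm}\label{main}
Let $n\geqslant4$. An ideal $I\subset\cA$ is admissible and stable if and only if it is generated by the relations \eqref{R1} and
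\begin{equation}\label{R2}
(z-b)\,x_\beta=\chi(\theta,\beta)\,x_\beta\,(z-b)+L(\beta)\,x_\beta+e_\beta,\qquad\beta\neq\theta,
\end{equation}
where
\begin{itemize}
\item[(a)] $\chi\in H$;
\item[(b)] $b\in B$ contains no monomial from $B_{[\theta]}$;
\item[(c)] $L:Q\to B_{[\theta]}$ is an additive map;
\item[(d)] $e_\beta\in B_{[\theta+\beta]}$ for $\beta\in\{\theta',\theta''\}$, and $e_\beta=0$ for all other $\beta$.
\end{itemize}
The data (a)--(d) are otherwise arbitrary, and are uniquely determined by $I$. The quotient is a domain and has a PBW basis for every order of the generators.
\end{thm}

\begin{rem}\label{rems}\phantom{.}
\begin{itemize}
\item Triangularity, with $z$ as the last generator, is a consequence of the theorem.
\item Adding an element of $B_{[\theta]}$ to $b$ does not change the ideal, so (b) is only a normalisation.
\item Condition (A2) cannot be dropped. Order the generators so that $x_{jk}$ always precedes $x_{ij}$, and set every non-standard product of two generators equal to zero. This ideal satisfies (A1). It is stable, since the mutations act trivially modulo it.
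\end{itemize}
\end{rem}

\noindent{\bf Proof of Theorem \ref{main}.} The proof consists of four lemmas. In the first two, $I$ is admissible and stable, so every $D_p$ acts on $A$. By (A2), words in the generators can be cancelled on either side. For a non-simple root $\gamma$, let $A^\gamma$ be the span of the standard monomials that do not contain $x_\gamma$, and put $A^\gamma_d=A^\gamma\cap F_d$.

\begin{lemma}\label{ore}
For every path $p$ of degree $\gamma$ we have $\ker D_p=A^\gamma$, and $A=\bigoplus_{k\geqslant0}A^\gamma x_\gamma^k$. There is a linear map $\sigma_\gamma:A^\gamma\to A^\gamma$, independent of $p$ and bijective on each $A^\gamma_d$, such that
\begin{equation}\label{normal}
x_\gamma f-\sigma_\gamma(f)x_\gamma\in A^\gamma,\qquad p\,f=\sigma_\gamma(f)\,p\qquad\text{for all } f\in A^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
The subalgebra $K=\ker D_p$ contains $A^\gamma$ and $p$. For $f_0,\dots,f_m\in K$,
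\begin{equation}\label{top}
D_p^m\Big(\sum_{k\leqslant m}f_kx_\gamma^k\Big)=m!\,f_m\,p^m .
\end{equation}
Since $p$ can be cancelled, the powers of $x_\gamma$ are left linearly independent over $K$. If $w$ is the weight of $x_\gamma$, then
\[
\dim F_d\ \geqslant\ \sum_{k\geqslant0}\dim(K\cap F_{d-kw})\ \geqslant\ \sum_{k\geqslant0}\dim A^\gamma_{d-kw}\ =\ \dim F_d .
\]
The last equality counts standard monomials according to the exponent of $x_\gamma$. Both inequalities are therefore equalities. Thus $K=A^\gamma$ and $F_d=\bigoplus_kA^\gamma_{d-kw}x_\gamma^k$.

Let $f\in A^\gamma_d$. The element $x_\gamma f$ lies in $F_{d+w}$ and is killed by $D_p^2$. By \eqref{top} it equals $\sigma_\gamma(f)x_\gamma+f_0$, with unique $\sigma_\gamma(f)\in A^\gamma_d$ and $f_0\in A^\gamma$. Applying $D_p$ gives $pf=\sigma_\gamma(f)p$. Hence $\sigma_\gamma$ is injective, and so it is bijective on the finite-dimensional space $A^\gamma_d$.
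\end{proof}

For $\chi\in H$, let $\sigma$ be the automorphism of $R_\chi$ given by $\sigma(r)=\chi(\theta,\beta)r$ for $r\in R_\beta$. A \emph{$\sigma$-derivation} is a linear map $\delta$ with $\delta(rr')=\delta(r)r'+\sigma(r)\delta(r')$. Each such $\delta$ defines an Ore extension $R[z;\sigma,\delta]=\bigoplus_kRz^k$, in which $zr=\sigma(r)z+\delta(r)$. This algebra is a domain \cite[Chapter 2]{GW}.

\begin{lemma}\label{toric}
There are $\chi\in H$ and a $\sigma$-derivation $\delta$ of $R_\chi$ such that $A=R_\chi[z;\sigma,\delta]$.
\end{lemma}

\begin{proof}
\textit{Step 1: the $t_i$ are normal.} Let $B=\bigcap_\gamma A^\gamma$. This is the span of the standard monomials in the $t_i$. By Lemma~\ref{ore} it is also the joint kernel of the $\partial_\gamma$, so it is a subalgebra. Put $B_d=B\cap F_d$, and call a word $g$ in the $t_i$ \emph{normal} if $gB_d=B_dg$ for all $d$.

Let $\gamma$ be non-simple and $f\in B_d$. Applying any $\partial_\beta$ to $t^\gamma f=\sigma_\gamma(f)t^\gamma$ shows that $\sigma_\gamma(f)\in B$. Thus $\sigma_\gamma$ maps $B_d$ injectively, hence bijectively, to itself, and $t^\gamma$ is normal.

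If $gh$ and $g$ are normal, then $ghB_d=B_dgh=gB_dh$, so $h$ is normal. In the same way, if $gh$ and $h$ are normal, so is $g$. Since $t_1t_2t_3$ and $t_2t_3$ are normal, $t_1$ is normal. Since each $t_it_{i+1}$ is normal, all the $t_i$ are normal by induction.

\textit{Step 2: the $t_i$ commute up to scalars.} Let $w_i$ be the weight of $t_i$. By normality, every standard monomial in $B_d$ that contains $t_i$ lies in $B_{d-w_i}t_i=t_iB_{d-w_i}$. There are $\dim B_{d-w_i}$ such monomials, so they form a basis of this space.

For $i\neq j$, it follows that $t_it_j$ and $t_jt_i$ are combinations of standard monomials of weight at most $w_i+w_j$ containing both $t_i$ and $t_j$. There is only one such monomial, and both products are non-zero. Hence $t_it_j=\chi(\alpha_i,\alpha_j)t_jt_i$ for a unique $\chi\in H$.

\textit{Step 3: the other generators.} Suppose that a generator $x_\beta$, $\beta\ne\theta$, satisfies
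\begin{equation}\label{tk}
t_kx_\beta=\chi(\alpha_k,\beta)\,x_\beta t_k\qquad\text{for all }k .
\end{equation}
Using the path $t^\theta$ in \eqref{normal}, we find $\sigma_\theta(x_\beta)=\chi(\theta,\beta)x_\beta$. For any root $\alpha\neq\theta$, the path $gx_\alpha h$ of degree $\theta$ then gives
\[
g\,x_\alpha h\,x_\beta=\chi(\theta,\beta)\,x_\beta\,g\,x_\alpha h .
\]
Move $x_\beta$ past $h$ on the left-hand side and past $g$ on the right-hand side, and cancel $g$ and $h$. The result is $x_\alpha x_\beta=\chi(\alpha,\beta)x_\beta x_\alpha$.

By Step~2 this applies when $\beta$ is simple. Its conclusion in that case says that every generator other than $z$ satisfies \eqref{tk}. A second application gives all the relations \eqref{R1}.

The subalgebra $A^\theta$ has a basis of standard monomials, so it is $R_\chi$. The identity $t^\theta r=\sigma(r)t^\theta$ in $R_\chi$ shows that $\sigma_\theta=\sigma$. Now apply Lemma~\ref{ore} with $\gamma=\theta$. The map $\delta(r)=zr-\sigma(r)z$ is a $\sigma$-derivation by associativity.
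\end{proof}

For the next two lemmas, $\chi\in H$ is arbitrary. If $\deg p\neq\theta$, then $D_p$ descends to $R=R_\chi$ and commutes with $\sigma$, because it preserves the $Q$-grading. Call a $\sigma$-derivation \emph{invariant} if it commutes with all these $D_p$.

\begin{lemma}\label{stab}
For every $\sigma$-derivation $\delta$, the kernel $I$ of $\cA\to R[z;\sigma,\delta]$ is admissible, and (A1) holds for every order. The ideal $I$ is stable if and only if $\delta$ is invariant.
\end{lemma}

\begin{proof}
The ideal is generated by \eqref{R1} and the elements $\rho_\beta=zx_\beta-\sigma(x_\beta)z-\delta(x_\beta)$. Give $z$ a weight exceeding the total degree of every $\delta(x_\beta)$, and give the other generators weight $1$. Modulo lower weights, the generators then commute up to non-zero scalars. So for any order the standard monomials of weight at most $d$ span $F_d$. They are independent when $z$ comes last, and hence for every order, by comparing dimensions. Condition (A2) holds because the quotient is a domain.

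Every $D_p$ maps the relations \eqref{R1} into $I$. If $\deg p=\theta$, then $D_p\rho_\beta=px_\beta-\sigma(x_\beta)p$, which vanishes in $R$. If $\deg p\neq\theta$, then modulo $I$
\[
D_p\rho_\beta\equiv zD_p(x_\beta)-\sigma(D_px_\beta)z-D_p\delta(x_\beta)\equiv[\delta,D_p](x_\beta).
\]
The commutator $[\delta,D_p]$ is a $\sigma$-derivation, so it is zero exactly when it kills the generators. Lemma~\ref{inf} completes the proof.
\end{proof}

\begin{lemma}\label{delta}
The invariant $\sigma$-derivations of $R$ are exactly those given on generators by
\begin{equation}\label{deltaf}
\delta(x_\beta)=b\,x_\beta-\sigma(x_\beta)\,b+L(\beta)\,x_\beta+e_\beta,
\end{equation}
with $b,L,e_\beta$ as in (b)--(d). These data are determined by $\delta$.
\end{lemma}

\begin{proof}
We first check that \eqref{deltaf} defines an invariant $\sigma$-derivation. Put
\[
\delta_{b,L}(r)=br-\sigma(r)b+L(\beta)r,\qquad r\in R_\beta .
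\]
This is a $\sigma$-derivation, because $L$ is additive and $L(\gamma)r=\sigma(r)L(\gamma)$. It is invariant, because the $D_p$ preserve the grading and kill $B$.

Next let $\alpha\in\{\theta',\theta''\}$ and $e\in B_{[\theta+\alpha]}$, and send $x_\alpha$ to $e$ and the other generators to $0$. For $\beta\ne\alpha$, the twisted Leibniz rule sends $x_\alpha x_\beta-\chi(\alpha,\beta)x_\beta x_\alpha$ to
\begin{equation}\label{econd}
e\,x_\beta-\chi(\theta+\alpha,\beta)\,x_\beta\,e,
\end{equation}
which is zero. So we obtain a $\sigma$-derivation. It is invariant, since $D_pe=0$ and no path of degree other than $\theta$ contains $x_\alpha$.

Conversely, let $\delta$ be invariant.

\textit{Step 1.} The algebra $R$ is a free left $B$-module on the ordered monomials in the non-simple generators. The derivation $\partial_\gamma$ acts on a monomial containing $x_\gamma^k$, $k\geqslant1$, by replacing one factor $x_\gamma$ with $t^\gamma$ and multiplying by $k$. Hence $B$ is the joint kernel of the $\partial_\gamma$ with $\gamma\ne\theta$, and $\delta(B)\subset B$.

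Let $\alpha\neq\theta$ be non-simple. Then $\delta(x_\alpha)$ is killed by $\partial_\alpha^2$ and by all $\partial_\gamma$ with $\gamma\neq\alpha,\theta$. Therefore
\begin{equation}\label{ell}
\delta(x_\alpha)=\ell_\alpha x_\alpha+e_\alpha,\qquad \delta(t^\alpha)=\ell_\alpha t^\alpha,\qquad \ell_\alpha,e_\alpha\in B .
\end{equation}
The second equality follows from the first by applying $\partial_\alpha$.

\textit{Step 2.} Embed $B$ in the quantum torus with basis $t^\mu$, $\mu\in Q$, and write
\begin{equation}\label{cmu}
\delta(t^\beta)=\sum_{\mu\in Q}c_\mu(\beta)\,t^\mu t^\beta,\qquad\beta\in Q_+ .
\end{equation}
With $\psi_\mu=\chi(\theta-\mu,\cdot\,)$, the twisted Leibniz rule becomes
\begin{equation}\label{cocycle}
c_\mu(\beta+\gamma)=c_\mu(\beta)+\psi_\mu(\beta)\,c_\mu(\gamma).
\end{equation}
In particular $c_\mu$ is determined by its values on the simple roots, and only finitely many $c_\mu$ are non-zero.

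Suppose that $\mu\notin Q_+$ and $c_\mu(\alpha_i)\neq0$. Then $\mu+\alpha_i\in Q_+$, so $\mu_i<0$, and therefore $c_\mu(\alpha_j)=0$ for all $j\neq i$. Choose $j=i\pm1$. Since $n\geqslant4$, the root $\alpha=\alpha_i+\alpha_j$ is not $\theta$. Now \eqref{cocycle} gives $c_\mu(\alpha)=c_\mu(\alpha_i)\neq0$, which contradicts $\delta(t^\alpha)\in Bt^\alpha$. So $c_\mu=0$ unless $\mu\in Q_+$.

If $\theta-\mu\in\Lambda_\chi$, then $\psi_\mu=1$ and $c_\mu$ extends to an additive function on $Q$. Otherwise $\psi_\mu\ne1$. Interchanging $\beta$ and $\gamma$ in \eqref{cocycle} gives
\[
c_\mu(\beta)\big(1-\psi_\mu(\gamma)\big)=c_\mu(\gamma)\big(1-\psi_\mu(\beta)\big),
\]
so $c_\mu=b_\mu(1-\psi_\mu)$ for a unique constant $b_\mu$. Put $L=\sum c_\mu t^\mu$, summed over the first kind of $\mu$, and $b=\sum b_\mu t^\mu$, summed over the second. For $r\in R_\beta$ we have $t^\mu r-\sigma(r)t^\mu=(1-\psi_\mu(\beta))t^\mu r$. Hence $\delta$ agrees with $\delta_{b,L}$ on $B$, and this determines $b$ and $L$.

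\textit{Step 3.} Subtracting $\delta_{b,L}$, we may assume that $\delta(B)=0$. By \eqref{ell}, $\delta(x_\alpha)=e_\alpha\in B$ for non-simple $\alpha$. If $\alpha<\gamma<\theta$, take the path $p=gx_\alpha h$ of degree $\gamma$. Then
\[
0=D_p(e_\gamma)=D_p\delta(x_\gamma)=\delta(gx_\alpha h)=\sigma(g)\,e_\alpha h,
\]
so $e_\alpha=0$. Only $e_{\theta'}$ and $e_{\theta''}$ remain. For them, the vanishing of \eqref{econd} for simple $\beta$ says that $e_\alpha\in B_{[\theta+\alpha]}$.
\end{proof}

By Lemmas~\ref{toric} and~\ref{stab}, the admissible stable ideals correspond bijectively to the pairs $(\chi,\delta)$ with $\delta$ invariant. Lemma~\ref{delta} lists these pairs, and $\rho_\beta=0$ is the relation \eqref{R2}. Theorem~\ref{main} is proved.\hfill$\Box$

\subsection{Quadratic ideals and the complete list for $N(4,\cA)$}

An ideal of Theorem~\ref{main} is homogeneous quadratic exactly when $b$ and the $L(\alpha_i)$ are linear forms and the $e_\beta$ are quadratic forms. Let $X_n$ be the set of these ideals, with $\chi$ and the coefficients of the $\delta(x_\beta)$ as coordinates. It is an affine variety, since the conditions on $\delta$ are linear equations whose coefficients are regular functions of $\chi$. The variety $X_4$ consists precisely of the triangular stable PBW ideals whose classification was asked for in \cite{CMT}.

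By (c) and (d), the terms that can occur are governed by the set $\cV$ of \emph{resonance vectors}, which are of two kinds.
\begin{itemize}
\item The monomial $t_i$ may occur in $L$ if and only if $v=\theta-\alpha_i$ lies in $\Lambda_\chi$. For such $v$ put $m_v=n-2$.
\item For $\beta\in\{\theta',\theta''\}$ and $i\leqslant j$, the monomial $t_it_j$ may occur in $e_\beta$ if and only if $v=\theta+\beta-\alpha_i-\alpha_j$ lies in $\Lambda_\chi$. Let $m_v$ be the number of triples $(\beta,i,j)$ giving $v$.
\end{itemize}
The coordinate sums are $n-2$ and $2n-5$, so no vector is of both kinds. Let
\[
H_v=\{\chi\in H\mid v\in\Lambda_\chi\}.
\]
As is usual for toric arrangements, a \emph{layer} is a connected component of an intersection of some of the subgroups $H_v$, $v\in\cV$. The group $H$ itself counts as a layer. For a layer $Y$ put
\[
\cV_Y=\{v\in\cV\mid Y\subset H_v\},\qquad Y^\circ=Y\setminus\bigcup_{v\in\cV\setminus\cV_Y}H_v,
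\]
and let $X_Y\subset X_n$ be the set of ideals with $\chi\in Y^\circ$.

\begin{prop}\label{layers}
The map $Y\mapsto\overline{X_Y}$ is a bijection from the layers to the irreducible components of $X_n$, and
\[
\dim X_Y=\dim Y+n-1+\sum_{v\in\cV_Y}m_v .
\]
\end{prop}

\begin{proof}
Each layer is a coset of a subtorus, so $Y^\circ$ is irreducible and dense in $Y$. The sets $Y^\circ$ partition $H$. By Theorem~\ref{main}, $X_Y$ is the bijective image, under a morphism, of the product of $Y^\circ$ with a vector space. The monomial $t_i$ contributes $n-1$ parameters to $L$ if $\theta-\alpha_i\in\cV_Y$, and one parameter to $b$ otherwise. Thus $X_Y$ is irreducible of the stated dimension. It remains to show that $X_Y\subset\overline{X_{Y'}}$ is impossible for $Y\neq Y'$.

Such an inclusion implies $Y\subset Y'$, and so $\cV_{Y'}\subset\cV_Y$. These two sets differ, because a layer $Y$ is a connected component of $\bigcap_{v\in\cV_Y}H_v$. Choose $v\in\cV_Y\setminus\cV_{Y'}$. We exhibit a regular function on $X_n$ that vanishes on $X_{Y'}$ but not on $X_Y$.

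If $v$ is of the second kind, take the coefficient of $t_it_j$ in $\delta(x_\beta)$. If $v=\theta-\alpha_i$, take $c_{\alpha_i}(v)$ from \eqref{cmu}. On $X_{Y'}$ it equals $b_{\alpha_i}(1-\chi(v,v))=0$. On $X_Y$ it is the value at $v$ of an arbitrary additive function.
\end{proof}

Now let $n=4$. In the notation of \cite{CMT},
\[
(s_1,s_2,s_3,s_4,s_5,s_6)=(x_{12},x_{23},x_{13},x_{34},x_{24},x_{14}),
\]
and $\chi$ is described by four parameters subject to $\omega_1\omega_3=\omega_2\omega_4$:
\[
\omega_1=\chi(\alpha_2,\alpha_1),\quad \omega_2=\chi(\alpha_2+\alpha_3,\alpha_1),\quad
\omega_3=\chi(\alpha_3,\alpha_1+\alpha_2),\quad \omega_4=\chi(\alpha_3,\alpha_2).
\]
With $\tilde s_6=s_6-b_1s_1-b_2s_2-b_3s_4$, the relations \eqref{R2} read
\begin{equation}\label{rel4}
\begin{array}{ll}
\tilde s_6s_1=\omega_2\,s_1\tilde s_6+L_1s_1,\qquad&
\tilde s_6s_3=\omega_3\,s_3\tilde s_6+(L_1+L_2)s_3+e',\\[2pt]
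\tilde s_6s_2=\omega_3\omega_2^{-1}s_2\tilde s_6+L_2s_2,\qquad&
\tilde s_6s_5=\omega_2^{-1}s_5\tilde s_6+(L_2+L_3)s_5+e'',\\[2pt]
\tilde s_6s_4=\omega_3^{-1}s_4\tilde s_6+L_3s_4,&
\end{array}
\end{equation}
where $L_i=L(\alpha_i)$, $e'=e_{\theta'}$ and $e''=e_{\theta''}$.

\begin{thm}\label{n4}
The variety $X_4$ has exactly $25$ irreducible components. They are the closures of the following families of ideals \eqref{R1}, \eqref{rel4}. In each family $b_1,b_2,b_3$ and the coefficients of the allowed monomials are arbitrary.
\begin{enumerate}
\item One family of dimension $6$, with arbitrary $\chi$ and $L_i=e'=e''=0$.
\item Twelve families over the curves of Table~\ref{T1}, where $q\in\C^*$.
\item Twelve families over the points of Table~\ref{T2}. At each point, the monomials of all the curves through it are allowed simultaneously.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
$\begin{array}{r|c|c|c|c|c|c|c}
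 & v & (\omega_1,\omega_2,\omega_3,\omega_4) & L_i & e' & e'' & \dim & \text{linear forms}\\ \hline
1&(0,1,1)&(q,1,q^{-1},1)&s_1&&&6&k,\ l-m\\
2&(1,0,1)&(q,q,q,q)&s_2&&&6&l,\ k-m\\
3&(1,1,0)&(1,q^{-1},1,q)&s_4&&&6&m,\ k-l\\
4&(1,1,1)&(q,1,1,q)&&s_1s_2&s_2s_4&6&k-l,\ l-m\\
5&(0,2,1)&(q,q^{-1},q^{-2},1)&&s_1^2&s_1s_4&6&k,\ l-2m\\
6&(1,2,0)&(1,q^{-2},q^{-1},q)&&s_1s_4&s_4^2&6&m,\ l-2k\\
7&(2,0,1)&(q,q,q^2,q^2)&&s_2^2&&5&l,\ k-2m\\
8&(1,0,2)&(q^2,q^2,q,q)&&&s_2^2&5&l,\ m-2k\\
9&(2,1,0)&(1,q^{-1},q,q^2)&&s_2s_4&&5&m,\ k-2l\\
10&(0,1,2)&(q^2,q,q^{-1},1)&&&s_1s_2&5&k,\ m-2l\\
11&(2,2,-1)&(q^{-1},q^{-3},1,q^2)&&s_4^2&&5&k-l,\ k+2m\\
12&(-1,2,2)&(q^2,1,q^{-3},q^{-1})&&&s_1^2&5&l-m,\ m+2k
\end{array}$
\caption{The curves $H_v$ and the allowed monomials. The last column is used in the proof.}\label{T1}
\end{table}

\begin{table}[ht]
\centering
$\begin{array}{c|c|c|c}
(\omega_1,\omega_2,\omega_3,\omega_4)&\text{number of points}&\text{curves through the point}&\dim\\ \hline
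(1,1,1,1)&1&\text{all}&21\\
(-1,-1,1,1)&1&5,\ 7,\ 11&7\\
(1,1,-1,-1)&1&6,\ 8,\ 12&7\\
(1,-1,-1,1)&1&9,\ 10&5\\
(\zeta,1,1,\zeta)&2&4,\ 11,\ 12&7\\
(\zeta,\zeta^2,\zeta,1)&2&5,\ 10&6\\
(1,\zeta,\zeta^2,\zeta)&2&6,\ 9&6\\
(\zeta,\zeta,\zeta^2,\zeta^2)&2&7,\ 8&5
\end{array}$
\caption{The intersection points. Here $\zeta$ is either primitive cube root of unity.}\label{T2}
\end{table}

\begin{proof}
By Proposition~\ref{layers} it suffices to list the layers. The resonance vectors are $(1,1,1)-\alpha_i$, $(2,2,1)-\alpha_i-\alpha_j$ and $(1,2,2)-\alpha_i-\alpha_j$. These $15$ expressions give the $12$ vectors of Table~\ref{T1}, with rows $4$, $5$ and $6$ arising twice. The vectors are primitive and pairwise non-proportional.

For primitive $v$ we have $Q/\Z v\cong\Z^2$. Hence $H_v\cong\C^*$ consists of the bicharacters
\[
\chi(\beta,\gamma)=q^{-\det(v,\beta,\gamma)},\qquad\text{that is,}\qquad
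(\omega_1,\omega_2,\omega_3,\omega_4)=(q^{v_3},q^{v_3-v_2},q^{v_1-v_2},q^{v_1}).
\]
Such a bicharacter lies in $H_{v'}$ if and only if $q^d=1$, where $d$ is the greatest common divisor of the coordinates of $v\times v'$. For $v'=(k,l,m)$, this $d$ is the greatest common divisor of the two forms in the last column of the row of $v$. Substituting the other rows into these forms gives:
\begin{itemize}
\item $d=2$ for pairs within $\{5,7,11\}$, $\{6,8,12\}$ or $\{9,10\}$;
\item $d=3$ for pairs within $\{4,11,12\}$, $\{5,10\}$, $\{6,9\}$ or $\{7,8\}$;
\item $d=1$ for all other pairs.
\end{itemize}
So the curves meet at the identity, at three points of order $2$ and at eight points of order $3$. These are the points of Table~\ref{T2}. Together with $H$ and the curves, they give $1+12+12=25$ layers. The dimensions follow from Proposition~\ref{layers}.
\end{proof}

\begin{rem}
The family $I_1$ of \cite{CMT} is item 1 of the theorem. The families $I_2$, $I_3$ and $I_4$ correspond to rows $2$, $7$ and $8$, and $I_*$ is the part $b=0$ of row $11$.

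Over $(\zeta,\zeta,\zeta^2,\zeta^2)$ none of the $\omega_i$ equals $\pm1$, and the relations
\[
s_6s_3=\zeta^2s_3s_6+Cs_2^2,\qquad s_6s_5=\zeta^2s_5s_6+C's_2^2
\]
can be imposed together, the other relations being toric. For $CC'\neq0$ this ideal is in none of $I_1,\dots,I_4$. Thus the generic list of \cite{CMT} has to be supplemented at cube roots of unity. The eleven components over points $\chi\neq1$ contain no commutative algebra.
\end{rem}

\section{Classical limit}

Consider a family of admissible stable ideals $I_\hbar$ whose structure constants, in a fixed PBW basis, are analytic near $\hbar=0$. Suppose that $\cA/I_0$ is the polynomial ring $\cO=\C[x_{ij}]$. Then $\{f,g\}=\lim_{\hbar\to0}\hbar^{-1}[f,g]$ is a Poisson bracket on $\cO$ that is invariant under the mutations. We call it the \emph{classical limit} of the family. Several such limits were computed in \cite{CMT}. Here we determine all of them.

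\subsection{Poisson structures on $N(n,\C)$}

Write $\C[t]=\C[t_1,\dots,t_{n-1}]$.

\begin{thm}\label{poisson}
Let $n\geqslant4$.
\begin{enumerate}
\item Every mutation invariant Poisson bracket on $\cO$ has the form
\begin{equation}\label{PB}
\{x_\alpha,x_\beta\}=a(\alpha,\beta)\,x_\alpha x_\beta,\qquad
\{z,x_\beta\}=a(\theta,\beta)\,zx_\beta+L(\beta)\,x_\beta+e_\beta
\end{equation}
for $\alpha,\beta\neq\theta$. Here $a:Q\times Q\to\C[t]$ is skew and biadditive, $L=\sum_\mu\lambda_\mu t^\mu:Q\to\C[t]$ is additive, and $e_\beta\in\C[t]$ vanishes unless $\beta\in\{\theta',\theta''\}$.
\item Suppose that $a$ takes values in $\C$. Then \eqref{PB} is an invariant Poisson bracket if and only if
\begin{itemize}
\item[(P1)] $\lambda_\mu=b_\mu\,a(\mu-\theta,\cdot\,)$ for some $b_\mu\in\C$ whenever $\mu-\theta\notin\ker a$;
\item[(P2)] every monomial $t^\nu$ of $e_\beta$ satisfies $\nu-\theta-\beta\in\ker a$.
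\end{itemize}
\item An invariant Poisson bracket is a classical limit if and only if $a$ takes values in $\C$. In particular, this holds for every invariant bracket of degree at most two.
\end{enumerate}
\end{thm}

\begin{proof}
\textit{Step 1: the form of the bracket.} By the argument of Lemma~\ref{inf}, every $D_p$ is a derivation of the bracket. Invert the $t_i$, and use as coordinates the $t_i$ and $y_\gamma=x_\gamma/t^\gamma$ for non-simple $\gamma$. Among the $D_p$ are $\partial/\partial y_\gamma$ and, for non-simple $\alpha<\gamma$, the fields $y_\alpha\,\partial/\partial y_\gamma$.

The first fields show that the bracket of any two coordinates is a Laurent polynomial in $t$. Applying $y_\alpha\,\partial/\partial y_\gamma$ to $\{y_\gamma,\xi\}$ then gives $\{y_\alpha,\xi\}=0$ for every coordinate $\xi\neq y_\gamma$. With $\gamma=\theta$, we see that each $y_\alpha$, $\alpha\neq\theta$, commutes with all coordinates except possibly $y_\theta$. If $\alpha\neq\theta',\theta''$, we can also choose $\gamma\neq\theta$, so $y_\alpha$ commutes with $y_\theta$ too.

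Define Laurent polynomials by
\[
\{t^\beta,t^\gamma\}=a(\beta,\gamma)\,t^{\beta+\gamma},\qquad
\{y_\theta,t^\beta\}=L(\beta)\,t^{\beta-\theta},\qquad
\{y_\theta,y_\beta\}=e_\beta\,t^{-\theta-\beta},
\]
with $e_\beta=0$ for simple $\beta$. The Leibniz rule gives \eqref{PB} and the stated additivity.

It remains to exclude poles. For non-simple roots, $a(\alpha,\beta)$, $a(\theta,\beta)$, $L(\beta)$ and $e_\beta$ are coefficients in \eqref{PB} of distinct monomials in the non-simple variables, so they are polynomials. The non-simple roots generate $Q$ when $n\geqslant4$, so $a$ is polynomial. The bracket $\{z,t_i\}$ shows that $L(\alpha_i)$ can have a pole only along $t_i=0$. For $j=i\pm1$, the identity $L(\alpha_i)=L(\alpha_i+\alpha_j)-L(\alpha_j)$ rules this out. Part 1 follows.

\textit{Step 2: necessity of (P1) and (P2).} Let $a$ be constant. The Jacobi identity for $y_\theta,t^\beta,t^\gamma$ reduces to
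\[
\lambda_\mu(\beta)\,a(\mu-\theta,\gamma)=\lambda_\mu(\gamma)\,a(\mu-\theta,\beta)\qquad\text{for all }\mu,
\]
which is (P1). The Jacobi identity for $y_\theta,y_\beta,t_i$ reduces to $\{e_\beta t^{-\theta-\beta},t_i\}=0$, which is (P2).

\textit{Step 3: quantisation.} Assume (P1) and (P2), and take $\chi=\exp(\hbar a)$. Then $Q\cap\ker a\subset\Lambda_\chi$ for all $\hbar$. By Theorem~\ref{main} and Remark~\ref{rems}, the data
\[
b=\sum_{\mu-\theta\notin\ker a}b_\mu t^\mu,\qquad
\hbar\sum_{\mu-\theta\in\ker a}\lambda_\mu t^\mu,\qquad \hbar e_\beta
\]
define an admissible stable ideal $I_\hbar$. Its relations \eqref{R2} are
\[
zx_\beta-e^{\hbar a(\theta,\beta)}x_\beta z=
\sum_{\mu-\theta\notin\ker a}b_\mu\big(1-e^{\hbar a(\theta-\mu,\beta)}\big)t^\mu x_\beta
+\hbar\sum_{\mu-\theta\in\ker a}\lambda_\mu(\beta)\,t^\mu x_\beta+\hbar e_\beta .
\]
The structure constants are entire in $\hbar$, and the algebra is commutative at $\hbar=0$. The terms of first order in $\hbar$ give \eqref{PB}. So \eqref{PB} is a classical limit, and is therefore an invariant Poisson bracket. This proves part 2 and the ``if'' statement of part 3.

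Conversely, \eqref{R1} shows that in a classical limit $\{t_i,t_j\}$ is a constant multiple of $t_it_j$. Finally, by part 1, the condition $\deg\{t_i,t_j\}\leqslant2$ forces $a$ to be constant.
\end{proof}

\begin{rem}
The degree bound in part 3 is sharp. Let $h_1,\dots,h_{n-1}$ be the Euler vector fields of the $Q$-grading. They commute with each other and with the mutations. Hence $t_1\,h_1\wedge h_2$ is an invariant cubic Poisson bivector. It has $\{t_1,t_2\}=t_1^2t_2$, so it is not a classical limit.
\end{rem}

\subsection{Centres and commuting integrals}

Let $A$ be an algebra of Theorem~\ref{main}. The relations give $t_iA=At_i$, so the $t_i$ can be inverted. In the localisation put
\[
y_\gamma=(t^\gamma)^{-1}x_\gamma\quad(\gamma\neq\theta),\qquad y_\theta=(t^\theta)^{-1}(z-b),
\]
and write $y_{ij}=y_{\alpha_{ij}}$. Note that $y_{i,i+1}=1$.

\begin{prop}\label{centre}
\begin{enumerate}
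\item For $\gamma\neq\theta$, the element $y_\gamma$ commutes with $R$. It is central if and only if $e_\gamma=0$.
\item For $v\in\Lambda_\chi\cap Q_+$, the element $t^v$ is central if and only if $L(v)=0$.
\item The mutation $\T_{ijk}$ sends $y_{ik}$ to $y_{ik}+y_{ij}y_{jk}$, and fixes the $t_l$ and the other $y_\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\gamma\neq\theta$, the element $y_\gamma$ has degree $0$ in the localisation of $R$, so it commutes with $R$. By Lemma~\ref{delta},
\[
(z-b)\,t^\beta=\chi(\theta,\beta)\,t^\beta(z-b)+L(\beta)\,t^\beta,\qquad\beta\in Q_+ .
\]
This gives part 2. Substituting $x_\gamma=t^\gamma y_\gamma$ in \eqref{R2} gives $\chi(\theta,\gamma)\,t^\gamma\,[z-b,y_\gamma]=e_\gamma$, which proves part 1. Part 3 follows from $x_{ij}x_{jk}=t^{\alpha_{ik}}y_{ij}y_{jk}$.
\end{proof}

For $n=4$, the rank four brackets arising from $I_2$, $I_3$ and $I_4$ were shown in \cite[Section 4.2]{CMT} to be Liouville integrable, and mutation invariant quantisations of these systems were expected there. Proposition~\ref{centre} provides them. In the families of rows $2$, $7$ and $8$ we have $s_1s_4=s_4s_1$. Hence the four elements
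\[
s_1^2s_4,\qquad s_1s_4^2,\qquad y_{13}=(s_1s_2)^{-1}s_3,\qquad y_{24}=(s_2s_4)^{-1}s_5
\]
commute pairwise. The elements $y_{13},y_{24}$ are central in row $2$, the elements $s_1^2s_4,y_{24}$ in row $7$, and the elements $s_1s_4^2,y_{13}$ in row $8$. In each case the remaining two are commuting Hamiltonians. The classical limits are the Casimir functions and integrals of \cite{CMT}, and the mutations change all four elements only by additive constants.

\section{Conclusion}

\begin{itemize}
\item For every $n\geqslant4$, the admissible ideals that are stable under the mutations of $N(n)$ are exactly those given by \eqref{R1} and \eqref{R2}. On each quotient the mutations give a quantum solution of the tetrahedron equation, for every choice of four indices.
\item The irreducible components of the variety of homogeneous quadratic ideals correspond to the layers of an explicit arrangement of subgroups in a torus. For $N(4)$ there are $25$, which answers the question left open in \cite{CMT}.
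\item An invariant polynomial Poisson bracket is a classical limit of admissible stable ideals exactly when it is log-canonical on the entries $x_{i,i+1}$.
\end{itemize}

We have not classified the stable PBW ideals that are not admissible, such as the monomial ideal of Remark~\ref{rems}. The method depends on the mutations being exponentials of locally nilpotent derivations, so the birational solutions in Sergeev's list will require a different argument.

\end{document}
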